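\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{algorithm,algorithmic}
\hideLIPIcs
\nolinenumbers
\title{Beating Grover Search for Bounded Monotone Min-Plus Product and Convolution}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\newcommand{\Ot}{\tilde{O}}

\begin{document}
\maketitle

\begin{abstract}
The min-plus product of two $n\times n$ matrices, one of them monotone with entries in $O(n)$, is the bottleneck of the fastest algorithms for RNA folding, language edit distance and unweighted tree edit distance. Classically it takes time $\Ot(n^{(3+\omega)/2})$ (Chi, Duan, Xie, Zhang; STOC~'22). A quantum computer does better by ignoring monotonicity altogether: Grover search takes time $\Ot(n^{2.5})$, which is conjectured to be optimal for general matrices. For the corresponding convolution problem, both approaches give $\Ot(n^{1.5})$. Can monotonicity and quantum search be combined to beat these bounds?

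For matrices, we give a quantum algorithm with running time $\Ot(n^{2+\omega/7}D^{1/7})$, where $D$ bounds the entries of the monotone matrix. As a result, RNA folding, language edit distance and unweighted tree edit distance can be solved in quantum time $\Ot(n^{(15+\omega)/7})\le O(n^{2.465})$.

For sequences, we solve Bounded Monotone Min-Plus Convolution in quantum time $\Ot(n^{19/13})\le O(n^{1.462})$. This bound carries over to binary jumbled indexing and to Pareto sums. Both algorithms use polylogarithmically many qubits and a classical memory that can be read in superposition.
\end{abstract}

\section{Introduction}
Many dynamic programs on strings and trees spend their time on a single operation: trying all ways to split an object in two and keeping the cheapest. In bulk, this operation is the \emph{min-plus product} $(A\star B)[i,j]:=\min_k (A[i,k]+B[k,j])$ of two matrices, or the \emph{min-plus convolution} $h(k):=\min_{i+j=k}(f(i)+g(j))$ of two sequences. When every edit has unit cost, the tables involved are typically monotone and their entries are $O(n)$. RNA folding, language edit distance, tree edit distance and jumbled indexing all lead to such \emph{bounded monotone} instances.

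The best classical algorithms for these instances are due to Chi, Duan, Xie and Zhang~\cite{CDXZ}. They take time $\Ot(n^{(3+\omega)/2})$ for the product, where $\omega$ is the exponent of matrix multiplication, and $\Ot(n^{1.5})$ for the convolution. On a quantum computer, we can instead compute each output by minimum finding~\cite{DH}, a variant of Grover search. This takes time $\Ot(n^{2.5})$ and $\Ot(n^{1.5})$, respectively, on arbitrary inputs. For general matrices, the Quantum APSP Conjecture~\cite{ABLPS} asserts that the exponent $2.5$ cannot be lowered.

Thus, the known algorithms exploit either monotonicity or quantum search, and neither kind gets below $n^{2.5}$ or $n^{1.5}$, even if $\omega=2$. The two do not combine in an obvious way. The algorithms of~\cite{CDXZ} count solutions modulo a prime and then subtract every false positive. That step is exact counting, which quantum search does not accelerate. In this paper, we get below both bounds. We use algebraic methods only on parts of the input where they produce no false positives, and we arrange the remainder as a small tree that can be searched without being built.

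\subsection{Related Work}
Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV} gave the first truly subcubic algorithm for the product of bounded-difference matrices. They also reduced language edit distance, RNA folding and optimum stack generation to it. For monotone convolution, the first truly subquadratic algorithm is due to Chan and Lewenstein~\cite{CL}, who used the Balog--Szemer\'edi--Gowers theorem. The later bounds of~\cite{CDXZ} have been derandomized~\cite{JPSX}, and Nogler et al.~\cite{NPSVXY} showed that unweighted tree edit distance is no harder than the monotone product. Recently, Alman and Vassilevska Williams~\cite{AV} obtained truly subcubic and truly subquadratic classical algorithms for the unrestricted product and convolution. Their exponents lie far above those of Grover search.

On the quantum side, the closest works are those of Le Gall and Nishimura~\cite{LN} and of Nayebi and Vassilevska Williams~\cite{NV}. They divide the work between fast matrix multiplication and Grover search, and get below $n^{2.5}$ for the $(\max,\min)$-product and for shortest paths with node weights, geometric weights or small weights. These results do not cover monotone matrices with entries as large as $n$. To our knowledge, no quantum algorithm polynomially faster than Grover search was known for any of the problems treated here.

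\subsection{Our Contributions}
We show that bounded monotone instances admit a polynomial speedup over Grover search. All bounds below are quantum running times and hold with high probability. The numerical values use $\omega\le 9/4$~\cite{OpenAI,Pass}.
\begin{itemize}
\item If one of two $n\times n$ matrices is monotone with entries in $\{0,\dots,D\}$, then their min-plus product can be computed in time $\Ot(n^{2+\omega/7}D^{1/7})$ (Corollary~\ref{cor:product}). The other matrix is arbitrary. This beats $n^{2.5}$ whenever $D\le n^{5/4-\epsilon}$.
\item RNA folding, language edit distance, optimum stack generation and unweighted tree edit distance can be solved in time $\Ot(n^{(15+\omega)/7})\le O(n^{2.465})$ (Corollary~\ref{cor:apps}). The previous bounds were $\Ot(n^{2.5})$ quantumly and $n^{2.625+o(1)}$ classically. Our exponent is below $2.5$ as soon as $\omega<2.5$, so the improvement does not depend on the latest bound on $\omega$.
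\item Bounded Monotone Min-Plus Convolution can be solved in time $\Ot(n^{19/13})$ (Corollary~\ref{cor:conv}). Consequences for binary jumbled indexing and Pareto sums follow in Corollary~\ref{cor:convapps}.
\end{itemize}

Both algorithms look at the input at all scales of rounding, as in~\cite{CDXZ}. At each scale, near-solutions that are abundant have enough structure to be settled by matrix multiplication or FFT. The near-solutions that remain form a search tree, which we explore with Montanaro's quantum backtracking algorithm~\cite{Montanaro}.

The structural arguments build on known ones. Lemma~\ref{lem:cover} uses Fredman's trick~\cite{Fredman} with sampled pivots, following~\cite{BGSV} and the triangle decomposition of Chan, Vassilevska Williams and Xu~\cite{CVX}. Lemma~\ref{lem:bsg} is a version of the covering lemma of~\cite{CL} and counts paths of length three as in~\cite{SSV}. In those works, the uncovered remainder is listed explicitly, which would take longer than Grover search. Our versions never list it. They provide a polylogarithmic-time test for being covered, and they are applied at every scale so that the whole tree is small.

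\section{Bounded Monotone Min-Plus Product}\label{sec:product}
This section fixes the model and reduces the product to a question about triangles. We write $[n]:=\{0,\dots,n-1\}$. The notation $\Ot$ hides polylogarithmic factors and, in bounds that involve $\omega$, also factors $n^{o(1)}$. All finite input numbers are integers of absolute value $n^{O(1)}$.

Our algorithms run on a classical word RAM that may call quantum subroutines on polylogarithmically many qubits. A subroutine can read the classical memory in superposition at polylogarithmic cost per access (QRAM). The memory is only ever written classically.

Each search and each sampling test that we use errs with probability at most $n^{-c}$, for a constant $c$ of our choice. We bound expected running times assuming that none of them errs. Aborting a run after ten times this bound and restarting up to $O(\log n)$ times then gives a worst-case bound with high success probability.

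\begin{definition}[Bounded Monotone Min-Plus Product]
Given two $n\times n$ matrices $A,B$ and $D\ge1$, compute $A\star B$. One of the matrices has entries in $\{0,\dots,D\}$, and its rows are all non-decreasing or all non-increasing, or the same holds for its columns. The other matrix has entries in $\mathbb{Z}\cup\{\infty\}$.
\end{definition}

\begin{definition}[Monotone Zero Triangle]
We are given $\alpha,\beta,\gamma:[n]^2\to\mathbb{Z}$ and $D\ge 1$. Each of the functions $\beta(u,\cdot)$ and $\gamma(v,\cdot)$ is monotone, and its maximum and minimum differ by at most $D$. A triple $(u,v,w)$ is a \emph{zero triangle} if $\alpha(u,v)+\beta(u,w)+\gamma(v,w)=0$. Report all pairs $(u,v)$ and all pairs $(u,w)$ that extend to a zero triangle.
\end{definition}

The reduction is a standard scaling argument.

\begin{theorem}\label{thm:reduction}
Bounded Monotone Min-Plus Product reduces in time $\Ot(n^2)$ to $O(\log n)$ instances of Monotone Zero Triangle with the same $n$ and $D$.
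\end{theorem}
\begin{proof}
After transposing, we may assume that $B$ is the monotone matrix. A row of $A$ without finite entries yields an infinite row of the product, so we may replace it by zeros and correct the output afterwards. Subtract from each row of $A$ its minimum, to be added back at the end. Now all entries of $A\star B$ lie in $\{0,\dots,D\}$. Lowering every entry of $A$ that exceeds $D$ to $D$ therefore leaves the product unchanged.

If the rows of $B$ are monotone, we speak of the \emph{row case}. Otherwise we are in the \emph{column case}, and after possibly reversing the inner index, the columns of $B$ are non-decreasing. We then replace $A[i,k]$ by $\min_{k'\le k}A[i,k']$. This preserves the product, because $A[i,k']+B[k,j]\ge A[i,k']+B[k',j]$ for $k'\le k$, and it makes the rows of $A$ monotone.

Let $A_r:=\lfloor A/2^r\rfloor$, $B_r:=\lfloor B/2^r\rfloor$ and $C_r:=A_r\star B_r$. Rounding preserves monotonicity. The entries of $C_r$ lie between $0$ and $D/2^r$, and in the row case the rows of $C_r$ are monotone. We have $C_r=0$ once $2^r>D$, and entrywise
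\[2C_{r+1}\le C_r\le 2C_{r+1}+2 .\]
Given $C_{r+1}$, it thus suffices to decide, for each $e\in\{0,1,2\}$ and all $i,j$, whether the entry $E[i,j]:=2C_{r+1}[i,j]+e$ equals $A_r[i,k]+B_r[k,j]$ for some $k$. The smallest successful $e$ gives $C_r[i,j]$.

In the row case, take $(u,v,w)=(i,k,j)$ and $(\alpha,\beta,\gamma)=(A_r,-E,B_r)$, and read off the reported pairs $(u,w)$. In the column case, take $(u,v,w)=(i,j,k)$ and $(\alpha,\beta,\gamma)=(-E,A_r,B_r^{\mathsf T})$, and read off the reported pairs $(u,v)$.
\end{proof}

\section{Quantum Search for Monotone Zero Triangles}\label{sec:triangle}
We now solve Monotone Zero Triangle. By repeating the last index, we may assume that $n$ is a power of two.

\subsection{Two subroutines}
A \emph{search tree} is a rooted tree of depth $O(\log n)$ and constant degree in which some leaves are marked. It is given implicitly: from the path to a node, we can decide in polylogarithmic time whether the node has children and whether it is marked.

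\begin{lemma}[{\cite[Theorem 2]{Montanaro}}]\label{lem:find}
In a search tree with $T$ nodes, we can find a marked leaf, or decide that there is none, in quantum time $\Ot(\sqrt{T})$. The value $T$ need not be known.
\end{lemma}

\begin{lemma}\label{lem:list}
If a search tree has $T$ nodes and $\mu$ marked leaves, then we can list them all in quantum time $\Ot(\sqrt{T(\mu+1)})$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:find} at the root. Whenever the subtree of an inner node turns out to contain a marked leaf, recurse on all children of that node. At each depth, we search $O(\mu+1)$ disjoint subtrees. By the Cauchy--Schwarz inequality, they cost $\Ot(\sqrt{T(\mu+1)})$ together.
\end{proof}

The second subroutine is classical. Given \emph{potentials} $x,y,z:[n]\to\mathbb{Z}$, define
\begin{align*}
\alpha'(u,v)&:=\alpha(u,v)-x(u)-y(v),\\
\beta'(u,w)&:=\beta(u,w)+x(u)-z(w),\\
\gamma'(v,w)&:=\gamma(v,w)+y(v)+z(w).
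\end{align*}
This does not change the total weight of any triangle. We call a triangle \emph{$s$-small} for these potentials if its three new weights have absolute value at most $7s$.

\begin{lemma}\label{lem:small}
For any potentials and any integer $s\ge 1$, we can report all pairs $(u,v)$ and $(u,w)$ that extend to an $s$-small zero triangle in time $\Ot(sn^\omega)$.
\end{lemma}
\begin{proof}
We use the usual polynomial encoding~\cite{AGM}. Represent a new weight $t$ by the monomial $X^{t+7s}$ if $|t|\le 7s$, and by $0$ otherwise. Multiply the matrices for $\beta'$ and $\gamma'$ along the index $w$. A pair $(u,v)$ qualifies if and only if $|\alpha'(u,v)|\le 7s$ and its entry has a nonzero coefficient at $X^{14s-\alpha'(u,v)}$. For the pairs $(u,w)$, multiply the matrices for $\alpha'$ and $\gamma'$ along $v$. Both products involve polynomials of degree $O(s)$.
\end{proof}

\subsection{Covering the abundant near-solutions}
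Let $I\subseteq[n]$ be a dyadic interval with first element $w_I$. Write $\Delta_\beta(u,I)$ for the difference between the maximum and the minimum of $\beta(u,\cdot)$ on $I$, and define $\Delta_\gamma(v,I)$ likewise. By monotonicity, both can be read off the endpoints of $I$.

For a power of two $s$, which will be clear from the context, put
\[a(u,v):=\lfloor \alpha(u,v)/s\rfloor,\qquad b(u,I):=\lfloor \beta(u,w_I)/s\rfloor,\qquad c(v,I):=\lfloor \gamma(v,w_I)/s\rfloor .\]
We call $(u,v,I)$ \emph{$s$-tight} if $|a(u,v)+b(u,I)+c(v,I)|\le 4$.

\begin{lemma}\label{lem:tight}
Let $\Delta_\beta(u,I),\Delta_\gamma(v,I)<s$. If $(u,v,w)$ is a zero triangle for some $w\in I$, then $(u,v,I)$ is $s$-tight.
\end{lemma}
\begin{proof}
Replacing $w$ by $w_I$ changes the total weight by less than $2s$. Rounding the three weights down to multiples of $s$ loses less than $3s$. Hence the sum $a(u,v)+b(u,I)+c(v,I)$ lies strictly between $-5$ and $2$.
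\end{proof}

If $(v,I)$ is tight with many vertices $u$, then a small random sample contains one of them. The weights at that vertex provide potentials that make most of these triangles small.

\begin{lemma}\label{lem:cover}
Fix $s$, an interval length, a set $F$ of pairs $(v,I)$ with $I$ of this length, and integers $m,L\ge1$. In classical time $\Ot(mLsn^\omega)$, we can report some pairs that extend to zero triangles and declare some triples $(u,v,I)$ \emph{covered}, such that the following holds.
\begin{enumerate}
\item Whether a triple is covered can be tested in constant time.
\item If $(u,v,I)$ is covered and $\Delta_\beta(u,I),\Delta_\gamma(v,I)<s$, then $(u,v)$ and $(u,w)$ are reported for every zero triangle $(u,v,w)$ with $w\in I$.
\item The expected number of uncovered $s$-tight triples with $(v,I)\in F$ is at most
\[|F|\,n/m+17\,mn^3/L.\]
\end{enumerate}
\end{lemma}
\begin{proof}
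Draw $m$ \emph{pivots} from $[n]$, independently and uniformly. For each pair $(v,I)$, let $\pi(v,I)$ be the first pivot $p$ for which $(p,v,I)$ is $s$-tight, if there is one.

For a pivot $p$ and $u\in[n]$, call an integer \emph{heavy} for $(u,p)$ if it equals $a(u,v)-a(p,v)$ for at least $n/L$ vertices $v$. There are at most $L$ heavy integers. List them as $t_1(u,p),\dots,t_L(u,p)$, padding with zeros. We declare $(u,v,I)$ covered if $p=\pi(v,I)$ exists and $a(u,v)-a(p,v)$ is heavy for $(u,p)$. Tables for $\pi$ and for heaviness can be built in time $\Ot(mn^2)$, and they give Property~1.

For each pivot $p$ and each $h\in\{1,\dots,L\}$, we apply Lemma~\ref{lem:small} with the potentials
\[x(u):=s\,t_h(u,p),\qquad y(v):=s\,a(p,v),\qquad z(w):=s\,b(p,I(w)),\]
where $I(w)$ is the dyadic interval of the fixed length that contains $w$. This takes time $\Ot(mLsn^\omega)$ and reports only pairs that extend to zero triangles.

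For Property~2, let $p=\pi(v,I)$ and choose $h$ with $t_h(u,p)=a(u,v)-a(p,v)$. For these potentials, $\alpha'(u,v)=\alpha(u,v)-s\,a(u,v)$ lies in $[0,s)$. Moreover,
\[\gamma'(v,w)=\bigl(\gamma(v,w)-s\,c(v,I)\bigr)+s\bigl(a(p,v)+b(p,I)+c(v,I)\bigr).\]
The first term has absolute value below $2s$, since $\Delta_\gamma(v,I)<s$. The second has absolute value at most $4s$, since $(p,v,I)$ is $s$-tight. The three new weights sum to zero, so $|\beta'(u,w)|\le 7s$. Thus the triangle is $s$-small, and its pairs are reported.

For Property~3, a tight triple can stay uncovered for two reasons. The first is that $\pi(v,I)$ does not exist. If $(v,I)$ is tight with $d$ vertices, this affects $d(1-d/n)^m\le de^{-dm/n}\le n/m$ triples in expectation.

The second reason is that $p=\pi(v,I)$ exists, but $a(u,v)-a(p,v)$ is not heavy. Both $(u,v,I)$ and $(p,v,I)$ are tight, and subtracting the two conditions gives
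\[\bigl|\,(a(u,v)-a(p,v))-(b(p,I)-b(u,I))\,\bigr|\le 8 .\]
For fixed $p$, $u$ and $I$, this leaves $17$ possible values of $a(u,v)-a(p,v)$. Each value that is not heavy occurs for fewer than $n/L$ vertices $v$. There are at most $mn^2$ choices of $(p,u,I)$, which gives the second term of the bound.
\end{proof}

The lemma also holds with the roles of $(u,\beta)$ and $(v,\gamma)$ exchanged. Indeed, replacing $z$ by $-z$ exchanges these roles in the definition of the new weights, so Lemma~\ref{lem:small} applies as before.

\subsection{Searching the remainder}
For a triple $(u,v,I)$, let $\Delta:=\max\{\Delta_\beta(u,I),\Delta_\gamma(v,I)\}$. If $\Delta=0$, the triple is \emph{constant}. Otherwise, its \emph{scale} is the power of two $s$ with $s/2\le\Delta<s$. Its \emph{side} is $\gamma$ if $\Delta_\gamma(v,I)\ge s/2$, and $\beta$ otherwise. Its \emph{class} consists of $|I|$, the scale and the side. Since $s\le 2D$, there are $O(\log^2 n)$ classes.

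For a class of side $\gamma$, let $F$ be the set of pairs $(v,I)$ such that $I$ has the given length and $\Delta_\gamma(v,I)\ge s/2$. For side $\beta$, define $F$ symmetrically. A monotone function with range $D$ changes by at least $s/2$ on at most $2D/s$ disjoint intervals. Hence
\begin{equation}\label{eq:F}
|F|\le n\,q_s,\qquad\text{where } q_s:=\min\{n,\,2D/s\}.
\end{equation}

For each pair $(u,v)$, we define a binary search tree $\mathcal{T}_{uv}$ on dyadic intervals, with root $[n]$. A node $I$ has its two halves as children if $(u,v,I)$ is not constant, is tight at its own scale, and is not covered in its own class. All other nodes are leaves. A leaf $I$ is a \emph{zero leaf} if $(u,v,I)$ is constant and $(u,v,w_I)$ is a zero triangle. In this case, every $w\in I$ gives a zero triangle. Algorithm~\ref{alg:triangle} searches these trees. Its parameter $\tau\ge1$ controls their average size.

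\begin{algorithm}
\caption{MonotoneZeroTriangle$(\alpha,\beta,\gamma,\tau)$}\label{alg:triangle}
\begin{algorithmic}
\FOR{each class whose scale $s$ satisfies $q_s>\tau$}
\STATE apply Lemma~\ref{lem:cover} to its set $F$ with $m=\lceil q_s/\tau\rceil$ and $L=\lceil mn/\tau\rceil$
\ENDFOR
\STATE in all other classes, no triple is covered
\FOR{each pair $(u,v)$}
\STATE search $\mathcal{T}_{uv}$ for a zero leaf, and report $(u,v)$ if there is one
\STATE list the zero leaves of $\mathcal{T}_{uv}$ that contain some $w$ with $(u,w)$ not yet reported
\STATE report the new pairs $(u,w)$ in these leaves
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:triangle} reports exactly the pairs that extend to a zero triangle.
\end{lemma}
\begin{proof}
Every reported pair extends to a zero triangle. Conversely, let $(u,v,w)$ be a zero triangle, and let $I$ be the leaf of $\mathcal{T}_{uv}$ that contains $w$. If $(u,v,I)$ is constant, then $I$ is a zero leaf, and both pairs have been reported once $(u,v)$ is processed. Otherwise, the triple is tight at its scale by Lemma~\ref{lem:tight}. As $I$ is a leaf, the triple must be covered, and Property~2 of Lemma~\ref{lem:cover} applies.
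\end{proof}

\begin{theorem}\label{thm:triangle}
Monotone Zero Triangle can be solved in quantum time $\Ot(n^{2+\omega/7}D^{1/7})$.
\end{theorem}
\begin{proof}
We first bound the cost of covering. If $q_s>\tau$, then $n>\tau$, so $m\le 2q_s/\tau$ and $L\le 2mn/\tau$. Using $sq_s\le 2D$ and $q_s\le n$, we get
\[mLs\le 8\,q_s^2\,ns/\tau^3\le 16\,Dn^2/\tau^3 .\]
All calls to Lemma~\ref{lem:cover} together thus take time $\Ot(Dn^{2+\omega}/\tau^3)$.

Next, we count the inner nodes of one class over all trees. Each is an uncovered tight triple that extends a pair in $F$. If $q_s\le\tau$, there are at most $n|F|\le n^2\tau$ of them by~\eqref{eq:F}. Otherwise, Property~3 bounds their expected number by $n^2q_s/m+17mn^3/L\le 18n^2\tau$. Writing $T_{uv}$ for the size of $\mathcal{T}_{uv}$, we conclude that $\sum_{u,v}T_{uv}$ has expectation $\Ot(n^2\tau)$.

For each $u$, we keep the vertices $w$ with $(u,w)$ unreported in a balanced tree, which is updated only between searches. We can then test in logarithmic time whether a leaf has to be listed, so Lemmas~\ref{lem:find} and~\ref{lem:list} apply. All updates together take time $\Ot(n^2)$.

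Let $\mu_{uv}$ be the number of leaves listed for $(u,v)$. These leaves are disjoint intervals, and each contributes a new pair $(u,w)$. Hence $\sum_{u,v}\mu_{uv}\le n^2$. Up to polylogarithmic factors, all searches together cost
\[\sum_{u,v}\sqrt{T_{uv}(\mu_{uv}+1)}\le\sqrt{2n^2\sum\nolimits_{u,v}T_{uv}},\]
which is $\Ot(n^2\sqrt{\tau})$ in expectation. The choice $\tau:=(Dn^\omega)^{2/7}$ makes both the covering and the searching cost $\Ot(n^2(Dn^\omega)^{1/7})$.
\end{proof}

Together with Theorem~\ref{thm:reduction}, we obtain:

\begin{corollary}\label{cor:product}
Bounded Monotone Min-Plus Product can be solved in quantum time $\Ot(n^{2+\omega/7}D^{1/7})$.
\end{corollary}

The assumption $D\le n^{O(1)}$ is harmless here, since for $D\ge n^5$ the cubic algorithm already meets the bound.

\begin{corollary}\label{cor:apps}
The following problems can be solved in quantum time $\Ot(n^{(15+\omega)/7})$:
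\begin{enumerate}
\item the min-plus product of $n\times n$ matrices whose adjacent entries differ by $O(1)$;
\item language edit distance for a fixed context-free grammar, as well as RNA folding and optimum stack generation over a fixed alphabet, on strings of length $n$;
\item unweighted tree edit distance on ordered trees with at most $n$ nodes.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, let adjacent entries of $B$ differ by at most $\delta$. Replace $A[i,k]$ by $A[i,k]+B[k,0]$ and $B[k,j]$ by $B[k,j]-B[k,0]+\delta j$. This adds $\delta j$ to column $j$ of the product. The new matrix $B$ has non-decreasing rows and entries in $\{0,\dots,2\delta n\}$, so Corollary~\ref{cor:product} applies with $D=O(n)$.

The other two items follow from classical reductions that call the product as a subroutine. We repeat each call $O(\log n)$ times to make errors unlikely. By~\cite{BGSV}, an $O(n^\rho)$-time algorithm for the product in the first item, with $\rho\ge 2$, solves the problems in the second item in time $\Ot(n^\rho)$. By~\cite{NPSVXY}, if the bounded monotone product of $N\times N$ matrices takes time $O(\phi(N)\psi(D))$, then unweighted tree edit distance takes time $\Ot(\phi(n)\psi(n)+n^{2+o(1)}\psi(n))$. We use $\phi(N)=N^{2+\omega/7+o(1)}$ and $\psi(D)=D^{1/7}$.
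\end{proof}

\begin{remark}
Any min-plus product becomes monotone if we add $jM$ to column $j$ of $B$, for a large enough $M=n^{O(1)}$. Under the Quantum APSP Conjecture, some dependence on $D$ is therefore necessary in Corollary~\ref{cor:product}.
\end{remark}

\section{Bounded Monotone Min-Plus Convolution}\label{sec:conv}
We now turn to sequences. The plan is the same, but small sumsets take the place of small weights.

\begin{definition}[Bounded Monotone Min-Plus Convolution]
Given $f,g:[n]\to\{0,\dots,O(n)\}$, both non-decreasing or both non-increasing, compute $h(k):=\min_{i+j=k}(f(i)+g(j))$ for all $k\in[2n-1]$.
\end{definition}

\subsection{Covering by small sumsets}
For finite sets $A,B,C\subset\mathbb{Z}^2$, let $G(A,B,C)$ be the bipartite graph between $A$ and $B$ whose edges are the pairs $(a,b)$ with $a+b\in C$. We write $\Gamma(\cdot)$ for neighborhoods. The \emph{codegree} of two vertices on the same side is their number of common neighbors.

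We will use the following \emph{size test}. Consider a subset $Y$ of a ground set with at most $N$ elements, and a threshold $0<t\le N$. We estimate $|Y|$ from $O((N/t)\log n)$ uniform samples of the ground set, and we call $Y$ \emph{small} if the estimate is below $3t/2$. By the Chernoff bound, with high probability $Y$ is called small if $|Y|\le t$ and is not called small if $|Y|\ge 2t$. One sample serves polynomially many sets $Y$ that do not depend on it.

\begin{lemma}\label{lem:bsg}
Let $|A|,|B|,|C|\le N\le n^{O(1)}$ and $K\ge1$. In classical time $\Ot(K^5N)$, we can compute $m=\lceil K\rceil$ pairs of sets $A_i\subseteq A$, $B_i\subseteq B$ and declare some pairs $(a,b)$ \emph{covered}. Every covered pair lies in some $A_i\times B_i$, and coverage can be tested in polylogarithmic time. Provided that no size test errs,
\begin{enumerate}
\item $|A_i+B_i|\le 32K^5N$ for all $i$, and
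\item the expected number of uncovered edges of $G(A,B,C)$ is at most $7N^2/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda:=N/K^2$ and $\kappa:=\lambda/(16K)$. Fix a sample of $\Ot(K^3)$ elements of $B$. Call a pair $(a,a')\in A^2$ \emph{bad} if the size test with this sample and threshold $\kappa$ calls $\Gamma(a)\cap\Gamma(a')$ small. Bad pairs have codegree below $2\kappa$, and all other pairs have codegree above $\kappa$. For $p\in B$, let $\mathrm{bad}_p(a)$ be the number of $a'\in\Gamma(p)$ for which $(a,a')$ is bad.

Next, fix an independent sample of $\Ot(K^2)$ elements of $A$. Size tests with this sample and thresholds $\lambda/4$ and $\lambda$ define, for every $p\in B$, sets $A(p)\subseteq\Gamma(p)$ and $B(p)\subseteq B$ with the following properties.
\begin{itemize}
\item $A(p)$ contains every $a\in\Gamma(p)$ with $\mathrm{bad}_p(a)\le\lambda/4$, and all its elements satisfy $\mathrm{bad}_p(a)<\lambda/2$.
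\item $B(p)$ contains every $b$ whose codegree with $p$ is at least $2\lambda$, and all its elements have codegree above $\lambda$ with $p$.
\end{itemize}

Finally, draw pivots $p_1,\dots,p_m\in B$ independently and uniformly, and set $A_i:=A(p_i)$ and $B_i:=B(p_i)$. For $a\in A$, let $\pi(a)$ be the first $i$ with $a\in A_i$, if there is one. We declare $(a,b)$ covered if $\pi(a)$ exists and $b\in B_{\pi(a)}$, which takes two lookups to test. Badness is needed only between $A$ and the second sample, and computing it takes time $\Ot(K^5N)$. Each pivot then takes time $\Ot(K^2N)$.

For Property~1, let $a\in A(p)$ and $b\in B(p)$. More than $\lambda$ vertices $a'$ are adjacent to both $p$ and $b$, and fewer than $\lambda/2$ of them form a bad pair with $a$. Each of the remaining ones shares more than $\kappa$ neighbors $b'$ with $a$. Every such choice of $(a',b')$ gives a representation
\[a+b=(a+b')-(a'+b')+(a'+b)\]
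with all three terms in $C$. For fixed $a$ and $b$, distinct choices give distinct triples of terms. So each element of $A(p)+B(p)$ is represented by at least $\lambda\kappa/2$ of the at most $N^3$ triples in $C^3$. It follows that $|A(p)+B(p)|\le 2N^3/(\lambda\kappa)=32K^5N$.

For Property~2, we distinguish three kinds of uncovered edges $(a,b)$. First, at most $N^2/K$ edges have $\deg(a)<N/K$.

Second, suppose that $d:=\deg(a)\ge N/K$ but $\pi(a)$ does not exist. The sum of $\mathrm{bad}_p(a)$ over $p\in\Gamma(a)$ equals the total codegree of the bad pairs $(a,a')$, which is at most $2\kappa N$. Hence at most $8\kappa N/\lambda=N/(2K)\le d/2$ neighbors $p$ of $a$ have $\mathrm{bad}_p(a)>\lambda/4$. All other neighbors satisfy $a\in A(p)$. In expectation, $a$ thus contributes at most $de^{-dm/(2N)}\le 2N/m$ edges, for a total of at most $2N^2/K$.

Third, suppose that $\pi(a)=i$ and $b\notin B_i$. Then $a$ is one of fewer than $2\lambda$ common neighbors of $b$ and $p_i$. Summing over $i$ and $b$ gives at most $2\lambda mN\le 4N^2/K$ edges.
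\end{proof}

\subsection{Searching the remainder}
By a \emph{curve} we mean a subset of $[n]^2$ that is the graph of a monotone function on an interval.

\begin{theorem}\label{thm:curves}
Given curves $A,B,C\subseteq[n]^2$, we can decide for all $c\in C$ whether $c\in A+B$ in quantum time $\Ot(n^{19/13})$.
\end{theorem}
\begin{proof}
Assume that $n$ is a power of two, and put $R:=n^{1/13}$. For a power of two $s\le n$, the \emph{$s$-cell} of a point $x$ is $\lfloor x/s\rfloor$, rounded in both coordinates. Let $X_s$ be the set of $s$-cells of a set $X$. For a curve $X$, we have $|X_s|\le 2n/s$, and each $s$-cell contains at most $s$ of its points. Define
\[G_s:=G\bigl(A_s,\;B_s,\;C_s-\{0,1\}^2\bigr).\]
The three sets in this definition have size at most $N:=8n/s$.

For each scale $s$ with $2\le s<R$, apply Lemma~\ref{lem:bsg} to $G_s$ with $K:=R/s$. At all other scales, nothing is covered. For each resulting pair of sets of cells, take the points of $A$ and of $B$ that lie in these cells. Compute their sumset, and report all points of $C$ in it.

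A sumset of polynomially bounded integers can be computed in expected time near-linear in its size~\cite{CH}, and we may encode points as integers. Each sum of two cells accounts for at most $4s^2$ sums of points. Scale $s$ therefore costs
\[\Ot(K\cdot s^2\cdot K^5N)=\Ot(nR^6/s^5)\le\Ot(nR^6).\]

For each $c\in C$, we define a search tree $\mathcal{T}_c$ whose nodes are triples $(s,a,b)$ of a scale and two $s$-cells. The root consists of scale $n$ and two copies of the only $n$-cell. A node is \emph{tight} if
\[a\in A_s,\qquad b\in B_s,\qquad \lfloor c/s\rfloor-a-b\in\{0,1\}^2 .\]
If $s\ge2$ and the node is tight and $(a,b)$ is not covered at scale $s$, then its children are the $16$ pairs of subcells at scale $s/2$. All other nodes are leaves. A leaf is marked if $s=1$, $a\in A$, $b\in B$ and $a+b=c$. We apply Lemma~\ref{lem:find} to $\mathcal{T}_c$ and report $c$ if there is a marked leaf.

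Only points of $A+B$ are reported. Conversely, let $c=x+y$ with $x\in A$ and $y\in B$. At every scale, the cells of $x$ and $y$ form a tight node. If this pair of cells is covered at some scale, then $c$ lies in one of the computed sumsets. Otherwise, these nodes form a path in $\mathcal{T}_c$ that ends in a marked leaf.

It remains to bound the sizes $T_c$ of the trees. An inner node at scale $s$ is an uncovered edge of $G_s$. Each edge is tight for at most $4s$ points $c$, as they must lie in one of four cells. For $s<R$, the expected number of inner nodes at scale $s$, over all trees, is thus at most $4s\cdot 7N^2/K=O(n^2/R)$. For $s\ge R$, it is at most $4sN^2=O(n^2/R)$.

Hence $\sum_c T_c$ has expectation $\Ot(n^2/R)$. Since $\sum_c\sqrt{T_c}\le\sqrt{n\sum_c T_c}$, the searches take expected time $\Ot(n^{3/2}/\sqrt{R})$. For $R=n^{1/13}$, both this bound and $\Ot(nR^6)$ equal $\Ot(n^{19/13})$.
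\end{proof}

\begin{corollary}\label{cor:conv}
Bounded Monotone Min-Plus Convolution can be solved in quantum time $\Ot(n^{19/13})$.
\end{corollary}
\begin{proof}
By reversing both sequences if necessary, assume that they are non-decreasing. Let $h_r$ be the convolution of $f_r:=\lfloor f/2^r\rfloor$ and $g_r:=\lfloor g/2^r\rfloor$. It is non-decreasing, because lowering one index of an optimal pair for $k+1$ gives a pair for $k$ of no larger value.

As in Theorem~\ref{thm:reduction}, we have $h_r=0$ for some $r=O(\log n)$, and $2h_{r+1}\le h_r\le 2h_{r+1}+2$. For $e\in\{0,1,2\}$, apply Theorem~\ref{thm:curves} to the graphs of $f_r$, $g_r$ and $2h_{r+1}+e$, all of which lie in a grid of side $O(n)$. For each $k$, the smallest successful $e$ determines $h_r(k)$.
\end{proof}

The \emph{jumbled index} of a binary string stores, for each length, the minimum and the maximum number of ones in a substring of that length. The \emph{Pareto sum} of $P,Q\subset\mathbb{R}^2$ is the set of non-dominated points of $P+Q$. Following Gokaj, K\"unnemann, Storandt and Truschel~\cite{GKST}, a \emph{weak $\Delta$-approximation} of it is a set $S$ of mutually non-dominating points with two properties. Every $x\in P+Q$ has some $y\in S$ with $y\le x+(\Delta,\Delta)$, and every $y\in S$ has some $x\in P+Q$ with $x\le y\le x+(\Delta,\Delta)$.

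\begin{corollary}\label{cor:convapps}
The jumbled index of a binary string of length $n$ can be computed in quantum time $\Ot(n^{19/13})$. For sets of $n$ points in $[0,W]^2$, a weak $\epsilon W$-approximation of their Pareto sum can be computed in quantum time $\Ot(n+(1/\epsilon)^{19/13})$.
\end{corollary}
\begin{proof}
Let $f(i)$ count the ones among the first $i$ symbols, and put $g(j):=n-f(n-j)$ for $0\le i,j\le n$. Both sequences are non-decreasing. The minimum number of ones in a substring of length $k$ is $h(n+k)-n$. Complementing the string gives the maximum.

By~\cite{GKST}, a weak $\epsilon W$-approximation reduces in time $\Ot(n+1/\epsilon)$ to one bounded monotone convolution of length $O(1/\epsilon)$.
\end{proof}

\section{Future Work \& Discussion}
We have shown that monotonicity remains useful on a quantum computer: it yields polynomial savings over Grover search for both the product and the convolution. Our results rely on QRAM, and they do not improve the classical exponents $(3+\omega)/2$ and $3/2$. Whether those can be lowered remains open.

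We also do not know whether our exponents are optimal. They are determined by the price of leaving only a $1/K$ fraction of all candidates uncovered. This price is $K^3$ matrix products in Section~\ref{sec:triangle}, and $K^6$ convolutions' worth of work in Section~\ref{sec:conv}. A price of $K$ would lead to the exponents $(5+\omega)/3$ and $4/3$. Our covering lemmas make no use of the fact that, in a min-plus problem, no candidate lies below the optimum. Can this one-sidedness be exploited to obtain cheaper covers?

\end{document}
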